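# Classifying hook length formulas for partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weights $\rho(h)=R(q^h)$, with $R$ an arbitrary power series in any number of bases, whose hook length generating function over partitions is an infinite product. There are two families, together with their limits: the $q$-Nekrasov–Okounkov formula, and a two-base formula that contains Han's hook expansion conjecture. We also prove a converse to Han's exponent principle. The main tool is an explicit formula, valid for every weight, for the leading poles of the logarithm of the generating function at roots of unity.

**Summary**

§1. Introduction. Main theorems.
§2. Classical hook length formulas and a two-base formula.
§3. The logarithm of a hook length expansion.
§4. Comparing two hook length formulas.
§5. Hook length formulas for $q$-weights.
§6. The exponent principle.

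## 1. Introduction

Let $\mathcal P$ be the set of partitions and $\mathcal H(\lambda)$ the multiset of hook lengths of $\lambda$. A weight function $\rho$ has the generating function
$$f_\rho(x)=\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\rho(h).$$
The weights $1$, $1/h^2$ and $1/h$ give the classical series
$$P(x)=\prod_{k\ge1}\frac1{1-x^k},\qquad E_2(x)=e^x,\qquad E_1(x)=e^{x+x^2/2}.$$
Throughout we write
$$A(s)=\frac{1+s}{1-s},\qquad W(s)=\frac{s}{(1-s)^2}.$$

Han [Ha08] searched by computer for pairs $(\rho,f_\rho)$ in which both members are simple. His guide was the *exponent principle*: if $f$ has a simple weight, try $f^z$. It led him to the Nekrasov–Okounkov formula [NO06]
$$\rho(h)=1+\frac z{h^2},\qquad f_\rho=P(x)^{1+z},\tag{1.1}$$
and to a conjecture that Carde, Loubert, Potechin and Sanborn [CLPS08] proved in the form
$$\rho(h)=\frac{A(s^h)}h,\qquad f_\rho=e^{A(s)x+x^2/2}.\tag{1.2}$$
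He observed that most other attempts fail, and he left the principle unexplained. Later work has extended (1.1) in many directions [Ha10, DH11, INRS12, RW18, WW20]. As far as we know, no result says when a list of hook formulas is complete. The purpose of this paper is to prove results of that kind.

Let $\Lambda$ be the field of formal series $\sum_j c_jq^{e_j}$, with complex $c_j$ and real exponents $e_j\to+\infty$. Finite sums are allowed. The smallest exponent of a series is its valuation, written $\operatorname{val}$. Let $\Lambda_0$ and $\Lambda_+$ be defined by $\operatorname{val}\ge0$ and $\operatorname{val}>0$. Power series in several bases $q_1,\dots,q_m$ embed in $\Lambda_0$ by $q_i=q^{b_i}$, with rationally independent $b_i>0$.

A series is called a **product** if it is a finite product of complex powers of symbols
$$(M_0;M_1,\dots,M_d)=\prod_{k_1,\dots,k_d\ge0}\bigl(1-M_0M_1^{k_1}\cdots M_d^{k_d}\bigr).\tag{1.3}$$
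Here $d\ge0$, each $M_i=c_ix^{a_i}q^{b_i}$ is a nonconstant monomial with $c_i\in\mathbb C^*$, $a_i\in\mathbb N$ and real $b_i\ge0$, and $a_0\ge1$.

**Theorem 1.1 [=5.3].** *Let $R\in\Lambda_0$ have leading coefficient $1$, and let $\rho(h)=R(q^h)$. Then $f_\rho$ is a product if and only if $\rho(h)$ is one of*
$$1+J\,W(q^{ah}),\qquad W(q^{ah}),\qquad A(q^{ah}),\qquad A(q^{ah})A(q^{bh}),$$
*where $J\in\mathbb C$ and $a,b>0$.*

The normalization costs nothing, since multiplying $\rho$ by $c$ replaces $x$ by $cx$. As an example, the weight $(1+zq^h)/(1-q^h)$ gives a product only for $z=\pm1$.

In the next theorem the dependence on $h$ is not prescribed beyond the first term.

**Theorem 1.2 [=5.1].** *Let $\rho(h)=1+q^h(J+r_h)$, where $J\in\mathbb C\setminus\{0,1\}$ and $(r_h)$ is any sequence in $\Lambda_+$ tending to $0$. If $f_\rho$ is a product, then either $\rho(h)=1+J\,W(q^h)$, or $J=2$ and $\rho(h)=A(q^h)A(t^h)$ for some $t\in\Lambda_+$.*

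The third theorem concerns weights that involve $h$ itself. It says that, in this class, the exponent principle can produce only the two formulas that Han found with it.

**Theorem 1.3 [=6.3].** *Let $R(v,q)\in\mathbb C(v)\otimes_{\mathbb C}\Lambda_0$ depend on $v$. Let $\varepsilon$ be an indeterminate and $\rho(h)=R(\varepsilon h,q^h)$. The parameter $\varepsilon$ enters $f_\rho$ only through exponents, that is,*
$$f_\rho=g_1^{\gamma_1}\cdots g_m^{\gamma_m},\qquad g_i\in1+x\Lambda[[x]],\quad\gamma_i\in\mathbb C(\varepsilon),$$
*if and only if $R$ is one of*
$$c'+\frac c{v^2},\qquad\frac cv,\qquad\frac cv\,A(q^b),\qquad\text{where } c\in\mathbb C^*,\ c'\in\mathbb C,\ b>0.$$

We end the introduction with four comments.

1. The new content is the necessity in the three theorems. The formulas in the lists are known, or follow quickly from an identity of Kawanaka (Section 2).
2. Hook weights and products are compared at roots of unity in $x$. A product has the same leading pole at all primitive $p$-th roots of unity, for large primes $p$. Section 3 computes that pole for a hook weight, and Section 4 shows that it almost always depends on the root.
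3. Theorem 1.2, and Theorem 1.1 for $R(0)=1$, use only a weak consequence of being a product (Definition 4.1).
4. Weights defined by congruence conditions on $h$, as in [Ha08, Theorem 5.7], and the elliptic weight of [RW18, Appendix] lie outside Theorems 1.1 and 1.3. We do not classify those.

## 2. Classical hook length formulas and a two-base formula

For partitions and symmetric functions we follow [Ma95]. Let $m_h(\lambda)$ be the number of hooks of length $h$, let $H_\lambda$ be the product of the hook lengths, and let $\Sigma(\lambda)$ be their sum. For some constant $c>0$,
$$\Sigma(\lambda)=\sum_{(i,j)\in\lambda}(i+j-1)\ \ge\ c\,|\lambda|^{3/2}.\tag{2.1}$$

Put $J=(1-a)(1-a^{-1})$. The $q$-Nekrasov–Okounkov formula ([DH11, Theorem 5], [INRS12]; see also [RW18, §1]) reads
$$\sum_\lambda x^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\bigl(1+JW(q^h)\bigr)=\prod_{k,r\ge1}\frac{(1-aq^rx^k)^r(1-a^{-1}q^rx^k)^r}{(1-q^{r-1}x^k)^r(1-q^{r+1}x^k)^r}.\tag{2.2}$$
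Replacing $x$ by $-x/a$ and letting $a\to\infty$ gives
$$\sum_\lambda x^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}W(q^h)=\prod_{r\ge1}(1+q^rx)^r.\tag{2.3}$$
Kawanaka [Ka99, Theorem 1.1] proved the Schur function identity
$$\sum_\lambda s_\lambda(y)\prod_{h\in\mathcal H(\lambda)}A(s^h)=\prod_i\prod_{r\ge0}\frac{1+s^{r+1}y_i}{1-s^ry_i}\ \prod_{i<j}\frac1{1-y_iy_j}.\tag{2.4}$$

**Theorem 2.1.** *Let $\rho(h)=A(s^h)A(t^h)$, and write $\alpha_n=A(s^n)$, $\beta_n=A(t^n)$. Then*
$$\log\frac{f_\rho}{P(x)}=\sum_{n\text{ odd}}\frac{(\alpha_n\beta_n-1)x^n+\frac12(\alpha_n^2+\beta_n^2-2)x^{2n}}{n(1-x^{2n})}.\tag{2.5}$$
*Equivalently, with $k\ge1$,*
$$f_\rho=P(x)\prod_{k\text{ odd}}\ \prod_{(i,j)\in\mathbb Z^2\setminus\{0\}}A(x^ks^{|i|}t^{|j|})^{1/2}\ \prod_{k\text{ even}}\ \prod_{i\ge1}\bigl(A(x^ks^i)A(x^kt^i)\bigr)^i.\tag{2.6}$$

*Proof.* In terms of power sums, the right-hand side of (2.4) is
$$\exp\Bigl(\sum_{n\text{ odd}}\frac{\alpha_np_n}n+\sum_{n\ge1}\frac{p_n^2}{2n}\Bigr).$$
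Take its Hall scalar product with the same series for $t$, in which $p_n$ is replaced by $x^np_n$. The Schur functions are orthonormal, so the result is $f_\rho$.

The scalar product also factors over $n$, with $\langle p_n^j,p_n^k\rangle=\delta_{jk}n^jj!$. By Mehler's formula for Hermite polynomials, the factor of index $n$ is
$$(1-x^{2n})^{-1/2}\exp\frac{\alpha_n\beta_nx^n+\frac12(\alpha_n^2+\beta_n^2)x^{2n}}{n(1-x^{2n})}$$
for odd $n$, and $(1-x^{2n})^{-1/2}$ for even $n$. Dividing by the case $s=t=0$ gives (2.5). To obtain (2.6), use
$$A(s)=\sum_{i\in\mathbb Z}s^{|i|},\qquad A(s)^2=1+4W(s),\qquad\sum_{n\text{ odd}}\frac{y^n}n=\frac12\log A(y).\qquad\square$$

*Remark.* The same pairing gives the partition function of the Schur process with two free boundaries [BBNV18]. We have not seen (2.6) stated as a hook formula. Replacing $x$ by $x/A(t)$ in (2.5) and letting $t\to1$ yields Han's conjecture (1.2).

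## 3. The logarithm of a hook length expansion

Let $z_1,z_2,\dots$ be indeterminates and take the universal weight $\rho(h)=1+z_h$. Write
$$\log\frac{f_\rho(x)}{P(x)}=\sum_{\mu\ne\emptyset}C_\mu(x)\,z_\mu,\qquad z_\mu=z_{\mu_1}z_{\mu_2}\cdots,\tag{3.1}$$
where $\mu$ runs over partitions. It is known that $C_{(h)}=hx^h/(1-x^h)$ [Be98, BM02]. Counting corners gives $C_{(1,1)}=-x^2/(2(1-x^2))$. In general we have the following.

**Theorem 3.1.** *Each $C_\mu$ is a rational function whose poles are roots of unity of order at most $|\mu|$. Let $\zeta$ be a primitive $n$-th root of unity. If $|\mu|=n$, the pole of $C_\mu$ at $\zeta$ is at most simple, and*
$$\lim_{x\to\zeta}(1-x^n)\sum_{|\mu|=n}C_\mu(x)z_\mu=n\sum_{0=s_0<s_1<\dots<s_r=n}\ \prod_{i=1}^rz_{s_i-s_{i-1}}\prod_{i=1}^{r-1}W(\zeta^{s_i}).\tag{3.2}$$

*Proof.* We proceed in four steps.

(i) *Independent bits.* We use the standard encoding of partitions by subsets of $\mathbb Z$ (see [Ok01]). Fix $0<x<1$ and $y>0$, and put $\pi(y)=y/(1+y)$. Let $\xi_s\in\{0,1\}$, $s\in\mathbb Z$, be independent, with mean $\pi_s=\pi(yx^s)$.

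Almost surely $\{s:\xi_s=1\}=\{\lambda_i-i+c:i\ge1\}$ for a unique partition $\lambda$ and integer $c$. The probability of $(\lambda,c)$ is proportional to $y^cx^{c(c-1)/2}x^{|\lambda|}$. Hence $\lambda$ has law $x^{|\lambda|}/P(x)$, *whatever the value of $y$*.

Call a pair $e=(s,t)$ with $s<t$ an edge of length $|e|=t-s$, and put $X_e=(1-\xi_s)\xi_t$. The hooks of $\lambda$ correspond to the edges with $X_e=1$, and lengths agree.

(ii) *Cumulants.* Let $\kappa$ denote the joint cumulant. Each $m_h=\sum_{|e|=h}X_e$ is at most $|\lambda|$, so it has moments of all orders. Therefore the series (3.1) equals
$$\sum_{r\ge1}\frac1{r!}\sum_{e_1,\dots,e_r}\kappa(X_{e_1},\dots,X_{e_r})\prod_{i=1}^r\log(1+z_{|e_i|}).$$
By independence, the cumulant vanishes unless the edges form a connected graph. A family contributing to $z_\mu$ has total length at most $n=|\mu|$. Grouping the families by their leftmost vertex gives
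$$C_\mu=\sum_{s\in\mathbb Z}G(yx^s),$$
where $G(y)$ is a polynomial in $\pi_0,\dots,\pi_n$ with constant coefficients. If all $\pi_i$ equal $0$, or all equal $1$, then every $X_e$ vanishes. Thus $G(0)=G(\infty)=0$.

(iii) *Summation.* Let $\theta=y\,d/dy$ and expand in partial fractions:
$$G(y)=\sum_{i=0}^n\sum_{k\ge0}a_{ik}\,(\theta^k\pi)(yx^i),\qquad a_{i0}=\operatorname*{Res}_{y=-x^{-i}}G(y)\frac{dy}y.$$
The sum $\sum_sG(yx^s)$ is meromorphic on $\mathbb C^*$, and it is constant by (i). So its principal part at $y=-1$ vanishes, which means that $\sum_ia_{ik}=0$ for every $k$. We may therefore replace $(\theta^k\pi)(yx^i)$ by $(\theta^k\pi)(yx^i)-(\theta^k\pi)(y)$. The sum over $s$ now telescopes, to $-i$ for $k=0$ and to $0$ for $k\ge1$. Hence
$$C_\mu=-\sum_{i=1}^ni\operatorname*{Res}_{y=-x^{-i}}G(y)\frac{dy}y.\tag{3.3}$$
The $i$-th residue is a rational function of $x$. Its denominator is a product of factors $1-x^{|j-i|}$ with $0\le j\le n$ and $j\ne i$. This proves the first assertion.

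(iv) *The pole at $\zeta$.* Only the term $i=n$ of (3.3) can be singular at $\zeta$. A family that involves $\pi_n$ joins $0$ to $n$ with total length at most $n$. So it is a chain $e_i=(s_{i-1},s_i)$ with $0=s_0<\dots<s_r=n$, and only the linear terms of the logarithms contribute.

Let $\kappa_j=\kappa(X_{e_1},\dots,X_{e_j})$. In the moment–cumulant formula, the block containing $e_1$ must be an initial segment of the chain. Thus
$$\mathbb E[X_{e_1}\cdots X_{e_r}]=\sum_{j=1}^r\kappa_j\,\mathbb E[X_{e_{j+1}}\cdots X_{e_r}].$$
Since $X_{e_i}X_{e_{i+1}}=0$, this says $\kappa_r=-\kappa_{r-1}\mathbb E X_{e_r}$ for $r\ge2$. Hence
$$\kappa_r=(1-\pi_0)\,\pi_n\prod_{i=1}^{r-1}\bigl(-\pi_{s_i}(1-\pi_{s_i})\bigr).$$
The $r!$ orderings of the chain cancel the factor $1/r!$. At $y=-x^{-n}$ the form $\pi_n\,dy/y$ has residue $1$, and
$$1-\pi_0=-\frac{x^n}{1-x^n},\qquad-\pi_s(1-\pi_s)=W(x^{s-n}).$$
So the chain contributes $\frac{nx^n}{1-x^n}\prod_iW(x^{s_i-n})$ to (3.3), and (3.2) follows. $\square$

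## 4. Comparing two hook length formulas

**Definition 4.1.** A series $f\in1+x\Lambda_0[[x]]$ is of *Lambert type* if the following holds for all sufficiently large primes $p$. For every $N>0$,
$$[q^N]\log f=U(x^p)+V(x),$$
where $U$ and $V$ are rational functions and $V$ is regular at the primitive $p$-th roots of unity.

**Lemma 4.2.** *Every product is of Lambert type. So is the series of Theorem 2.1, for all $s,t\in\Lambda_+$.*

*Proof.* The logarithm of (1.3) is
$$-\sum_{m\ge1}\frac{M_0^m}{m\prod_{i\ge1}(1-M_i^m)}.$$
For $N>0$, only finitely many $m$ contribute to the coefficient of $q^N$. The contribution of $m$ is a rational function of $x^m$, with denominator $\prod_{i\ge1,\,b_i=0}(1-c_i^mx^{a_im})$.

Take $p$ larger than every $a_i$, and larger than the order of every $c_i$ that is a root of unity. If $p\nmid m$, the denominator does not vanish at a primitive $p$-th root of unity. If $p\mid m$, the contribution is a function of $x^p$. The same argument applies to the sum (2.5). $\square$

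Consider now two weights
$$\rho(h)=1+q^h(J+r_h),\qquad\rho'(h)=1+q^h(J+r'_h),$$
with $J\in\mathbb C^*$ and with $r_h,r'_h\in\Lambda_+$ tending to $0$. If $\rho\ne\rho'$, put
$$\vartheta=\min_h\operatorname{val}(r_h-r'_h),\qquad d_h=[q^\vartheta](r_h-r'_h).$$
Only finitely many $d_h$ are nonzero. The least $h$ with $d_h\ne0$ is called the *first mismatch* and is denoted by $h_0$.

**Theorem 4.3.** *If $\rho\ne\rho'$ and both $f_\rho$ and $f_{\rho'}$ are of Lambert type, then $(h_0,J)$ is $(1,2)$ or $(2,1)$.*

*Proof.* Let $p$ be a large prime; in particular $d_h=0$ for $h\ge p$. Let $\zeta$ be a primitive $p$-th root of unity.

(i) *The leading pole.* Substitute the two weights into (3.1). The two values of $z_\mu$ differ by a series of valuation at least $|\mu|+\vartheta$. Its coefficient of $q^{|\mu|+\vartheta}$ is $J^{\ell(\mu)-1}\sum_id_{\mu_i}$, where $\ell(\mu)$ is the number of parts.

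So the coefficient of $q^{p+\vartheta}$ in $\log f_\rho-\log f_{\rho'}$ involves only the $C_\mu$ with $|\mu|\le p$. Multiply it by $1-x^p$ and let $x\to\zeta$. By Theorem 3.1 the limit is $pT(\zeta)$, where
$$T(\zeta)=\sum_{0=s_0<\dots<s_r=p}\Bigl(\sum_{i=1}^rd_{s_i-s_{i-1}}\Bigr)\prod_{i=1}^{r-1}JW(\zeta^{s_i}).$$
By Definition 4.1, *$T(\zeta)$ does not depend on the choice of $\zeta$.*

(ii) *Evaluation of $T(\zeta)$.* Write $J=(1-a)(1-a^{-1})$ and put
$$g(w)=\frac{JW(w)}{1+JW(w)}=\frac{Jw}{(1-aw)(1-w/a)}.$$
Then $g(1)=1$ and $g(1/w)=g(w)$. Suppose for the moment that $a^{2p}\ne1$.

In $T(\zeta)$, fix the step that carries the factor $d_h$, say from $i$ to $i+h$. The points strictly between $i$ and $i+h$ are absent from the chain. Each point of $\{1,\dots,p-1\}$ outside $[i,i+h]$ may be present or absent. This gives
$$T(\zeta)=\prod_{s=1}^{p-1}\bigl(1+JW(\zeta^s)\bigr)\cdot\sum_{w^p=1}\Gamma(w),$$
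where
$$\Gamma(w)=\sum_hd_h\,g(w)\,g(w\zeta^h)\prod_{0<s<h}\bigl(1-g(w\zeta^s)\bigr).$$
Here $w=\zeta^i$. The terms with $i+h>p$ may be included because they contain the factor $1-g(1)=0$. The product in front equals $(1-a^p)(1-a^{-p})/(Jp^2)$.

Define
$$A_k(x)=g(ax^k)\prod_{0<s<k}\bigl(1-g(ax^s)\bigr),\qquad B_k(x)=A_k(1/x),$$
$$O_h=A_h+B_h-\sum_{0<l<h}B_lA_{h-l},\qquad O=\sum_hd_hO_h.$$
Note that $B_k$ is also obtained from $A_k$ by replacing $a$ by $1/a$, and that
$$g(ax^s)=\frac{Jax^s}{(1-a^2x^s)(1-x^s)},\qquad1-g(ax^s)=\frac{(1-ax^s)^2}{(1-a^2x^s)(1-x^s)}.\tag{4.1}$$

The function $\Gamma$ vanishes at $0$ and $\infty$. Its poles are simple, and satisfy $w^p=a^p$ or $w^p=a^{-p}$. The form $g(w)\,dw/w$ has residue $J/(a-a^{-1})$ at $a$. In the term of index $h$, the poles $w\zeta^l=a$ with $l=0$, $l=h$ and $0<l<h$ therefore contribute this residue times $A_h(\zeta)$, $B_h(\zeta)$ and $-B_l(\zeta)A_{h-l}(\zeta)$, respectively.

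Hence the residues of $\Gamma\,dw/w$ on $w^p=a^p$ add up to $JO(\zeta)/(a-a^{-1})$. Those on $w^p=a^{-p}$ add up to the opposite. The residue theorem for $\frac{p\,\Gamma(w)}{1-w^p}\frac{dw}w$ now gives
$$\sum_{w^p=1}\Gamma(w)=p\,\frac{1+a^p}{1-a^p}\cdot\frac{J\,O(\zeta)}{a-a^{-1}}.$$
Consequently
$$p\,T(\zeta)=\frac{a^p-a^{-p}}{a-a^{-1}}\;O(\zeta).\tag{4.2}$$

This is an identity of rational functions of $a$. By (4.1) it remains valid whenever $a^2$ is not a primitive $p$-th root of unity, including $a=-1$. In that case the fraction in (4.2) is finite and nonzero. For our given $a$, this condition excludes at most one prime.

(iii) *Conclusion.* By (i) and (4.2), the rational function $O$ takes a single value at the $p-1$ primitive $p$-th roots of unity, for arbitrarily large $p$. So $O$ is constant.

At $x=0$ we have $A_k=Jax^k+\cdots$ and $B_k=Ja^{-1}x^k+\cdots$. Since $a+a^{-1}=2-J$,
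$$O_h=J(2-hJ)\,x^h+\text{higher terms}.$$
Thus $O=0$, and its coefficient of $x^{h_0}$ gives $h_0J=2$.

It remains to exclude $h_0\ge3$. In that case $a+a^{-1}=2-2/h_0$ is rational and not an integer, so $a$ is not a root of unity. Let $H$ be the largest index with $d_H\ne0$. Choose $x_0$ with $x_0^H=a^{-2}$; if $H$ is even, choose it so that $x_0^{H/2}=-1/a$.

Then $x_0$ is not a root of unity. For $s>0$, the power $x_0^s$ is never $1$, $a^2$ or $1/a$, and it equals $a^{-2}$ only for $s=H$. By (4.1), $A_H$ has a pole at $x_0$, while all other terms of $O$ are regular there. This contradicts $O=0$. $\square$

## 5. Hook length formulas for $q$-weights

**Theorem 5.1.** *Let $\rho(h)=1+q^h(J+r_h)$, where $J\in\mathbb C\setminus\{0,1\}$ and $r_h\in\Lambda_+$ tends to $0$. If $f_\rho$ is of Lambert type, then either $\rho(h)=1+JW(q^h)$, or $J=2$ and $\rho(h)=A(q^h)A(t^h)$ with $\operatorname{val}t>1$.*

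*Proof.* If $J\ne2$, compare $\rho$ with $\rho'(h)=1+JW(q^h)$. By (2.2), Lemma 4.2 and Theorem 4.3, we have $\rho=\rho'$.

If $J=2$, define $t$ by $A(q)A(t)=\rho(1)$. Then $\operatorname{val}t>1$, and $t=0$ is allowed. The weight $\rho'(h)=A(q^h)A(t^h)$ has the form required in Theorem 4.3, and $f_{\rho'}$ is of Lambert type by Lemma 4.2. Since $\rho'(1)=\rho(1)$, a first mismatch would satisfy $h_0\ge2$. This is impossible for $J=2$. $\square$

*Remark.* For $J=1$ the function $O_2$ vanishes identically, and we do not know whether Theorem 5.1 holds. This case causes no difficulty for the weights $R(q^h)$ below.

Weights that vanish at $q=0$ need a different argument. We use two standard facts.

- The complete field $\Lambda$ is algebraically closed [FOOO10, Appendix A]. An entire series over it is the product of the linear factors prescribed by its Newton polygon.
- Let $\sum_jQ_j(n)c_j^n$ be a finite sum with complex polynomials $Q_j$ and $c_j\in\mathbb C^*$, where no quotient of two distinct $c_j$ is a root of unity. If it vanishes for infinitely many $n\in\mathbb N$, then it vanishes identically. This is the Skolem–Mahler–Lech theorem [Le53].

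**Proposition 5.2.** *Let $R=q+(\text{higher terms})$ and $\rho(h)=R(q^h)$. If $f_\rho$ is a product, then $R=W(q)$.*

*Proof.* The weight of $\lambda$ has leading term $q^{\Sigma(\lambda)}$, so $f_\rho$ is entire by (2.1). For an integer $k\ge1$, the quantity $\Sigma(\lambda)-k|\lambda|$ is minimal exactly when $\lambda$ consists of all boxes with $i+j-1<k$ and any subset of the $k$ boxes with $i+j-1=k$. So the part of $f_\rho(x/q^k)$ of lowest valuation is a power of $q$ times $x^{k(k-1)/2}(1+x)^k$.

These sides exhaust the Newton polygon. Hence $f_\rho=\prod_\beta(1-\beta x)$, where for each $k\ge1$ exactly $k$ of the $\beta$'s have the form $-q^k(1+\eta)$ with $\eta\in\Lambda_+$, and there are no other factors. If every $\eta$ is zero, the coefficient of $x$ gives $R=W(q)$. Suppose instead that some $\beta_0$, of valuation $K$, is not a monomial.

Let $p$ be a large prime and compute $[x^p]\log f_\rho$ from the product form. In the sum over $m$ in the proof of Lemma 4.2, only $m=1$ and $m=p$ contribute. The term $m=1$ is a rational function of $x$ whose poles are monomials in $q$. The term $m=p$ gives a convergent sum of $p$-th powers of monomials. So
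$$\sum_\beta\beta^p=\sum_\nu Q_\nu(p)\,\nu^p.\tag{5.1}$$
Here the $\nu$ are monomials $cq^b$, finitely many below any given valuation. The $Q_\nu\in\Lambda[X]$ do not depend on $p$, and all but finitely many are complex constants.

Let $D_b(n)$ be the difference of the two sides of (5.1), with $p$ replaced by $n$, restricted to the $\beta$ and $\nu$ of valuation $b$. Consider the leading coefficients of the $\beta$ and $\nu$ of valuation at most $K$. Choose $L$ so that every root of unity among their quotients has order dividing $L$.

Take the smallest $b$ that occurs. Each $q$-coefficient of $q^{-bn}D_b(n)$ is an exponential polynomial in $n$, because each $q$-coefficient of $(1+\eta)^n$ is a polynomial in $n$. By (5.1) it vanishes at all large primes $n\equiv1\pmod L$. By the theorems of Dirichlet and Skolem–Mahler–Lech, it vanishes for all $n\equiv1\pmod L$.

Remove $D_b$ and repeat. After finitely many steps we obtain $D_K(n)=0$ for all $n\equiv1\pmod L$. But $\beta_0^L$ is not a monomial, and $\beta^L=\beta_0^L$ only for $\beta=\beta_0$. This contradicts the linear independence of exponentials with distinct bases. $\square$

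**Theorem 5.3.** *Let $R\in\Lambda_0$ have leading coefficient $1$, and let $\rho(h)=R(q^h)$. Then $f_\rho$ is a product if and only if $R$ is $1+JW(q^a)$, $W(q^a)$, $A(q^a)$ or $A(q^a)A(q^b)$, where $J\in\mathbb C$ and $a,b>0$.*

*Proof.* These weights give products by (2.2), (2.3) and (2.6), with $t=0$ allowed.

Conversely, suppose that $f_\rho$ is a product and $R\ne1$. A substitution $q\mapsto q^c$ with $c>0$ preserves products. So we may assume that $R=q+\cdots$ or that $R=1+Jq+\cdots$ with $J\ne0$. The first case is Proposition 5.2.

In the second case $\rho$ has the form considered in Theorem 4.3. Suppose that $J\ne2$, and compare with $\rho'(h)=1+JW(q^h)$. If $R-1-JW(q)$ is nonzero, of valuation $e>1$, then $\operatorname{val}(r_h-r'_h)=(e-1)h$. Hence $h_0=1$, which forces $J=2$. So $R=1+JW(q)$.

Suppose that $J=2$. Theorem 5.1 gives $t\in\Lambda_+$ with $R(q^h)=A(q^h)A(t(q)^h)$ for all $h$. Comparing $h=1$ and $h=2$ gives $t(q^2)=t(q)^2$. If $t\ne0$, write $t=cq^b(1+\eta)$ with $\eta\in\Lambda_+$. Then $c=1$ and $\eta(q^2)=2\eta+\eta^2$, so $\eta=0$ by comparing valuations. Thus $t=0$ or $t=q^b$. $\square$

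## 6. The exponent principle

We begin with two lemmas.

**Lemma 6.1.** *Let $f=\exp(\sum_{n\ge1}c_nx^n)$ over a field with a real valuation that is trivial on $\mathbb Q$. Suppose that $\operatorname{val}(c_n)/n$ has a finite minimum $s$, attained for only finitely many $n$. Then $[x^n]f$ has valuation $sn$ for infinitely many $n$.*

*Proof.* After extending the field and rescaling $x$, we may take $s=0$. Over the residue field, $f$ becomes the exponential of a nonzero polynomial. This is not a polynomial. $\square$

For a statistic $\varphi$ on partitions and $k\in\{1,2\}$, put
$$\langle\varphi\rangle_k=\frac1{E_k(x)}\sum_\lambda\frac{x^{|\lambda|}}{H_\lambda^k}\,\varphi(\lambda).$$
Many such averages are polynomials in $x$; see [HX26] and the references there. We need five that are not. The pointwise version of the statement on $\langle\Sigma\rangle_1$ is [HX26, Proposition 8.10].

**Lemma 6.2.** *None of $\langle\Sigma\rangle_1$, $\langle m_2\rangle_1$, $\bigl\langle\binom{m_1}2\bigr\rangle_1$, $\langle\Sigma\rangle_2$, $\langle m_1\rangle_2$ is a polynomial.*

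*Proof.* Suppose that one of them, $\langle\varphi\rangle_k$, is a polynomial. Its coefficients are rational and its constant term is zero. So $[x^p]\bigl(E_k\langle\varphi\rangle_k\bigr)$ is $p$-integral for all large primes $p$.

Among the partitions of $p$, only the hooks $\lambda=(p-i,1^i)$ have $p\mid H_\lambda$. For these, $1/H_\lambda=\binom Ni/p!$ with $N=p-1$. Hence
$$\sum_{i=0}^N\binom Ni^k\varphi(p-i,1^i)\equiv0\pmod{p^k}.$$
Let $B=\binom{2N}N$, which is divisible by $p$ exactly once. In the order of the statement, the five sums are as follows.

| Average | Sum | Residue |
|---|---|---|
| $\langle\Sigma\rangle_1$ | $p2^N+N(N+3)2^{N-2}$ | $-2^{p-2}\pmod p$ |
| $\langle m_2\rangle_1$ | $2(2^N-p)$ | $2\pmod p$ |
| $\langle\binom{m_1}2\rangle_1$ | $2^N-2$ | $-1\pmod p$ |
| $\langle\Sigma\rangle_2$ | $B\bigl(p+\frac N2+\frac{N^3}{4N-2}\bigr)$ | $-B/3\pmod{p^2}$ |
| $\langle m_1\rangle_2$ | $2B-2$ | $-2\pmod p$ |

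None is divisible by $p^k$. $\square$

**Theorem 6.3.** *Let $R(v,q)\in\mathbb C(v)\otimes_{\mathbb C}\Lambda_0$ depend on $v$, and let $\rho(h)=R(\varepsilon h,q^h)$. Then $f_\rho$ is a finite product of series $g_i^{\gamma_i}$, with $g_i\in1+x\Lambda[[x]]$ and $\gamma_i\in\mathbb C(\varepsilon)$, if and only if $R$ is $c'+c/v^2$, $c/v$ or $cA(q^b)/v$.*

*Proof.* Sufficiency follows from (1.1), (1.2) and the formulas for $E_1$ and $E_2$, by rescaling $x$.

For the converse, write $\log f_\rho=\sum c_nx^n$. Each $c_n$ is a $\Lambda$-linear combination of the $\gamma_i$. So at each point $\varepsilon\in\mathbb C\cup\{\infty\}$, *the $c_n$ have poles of bounded order*. Also $c_1=R(\varepsilon,q)$.

(i) *$R$ has no pole at $v=\alpha\in\mathbb C^*$.* Suppose that it has one. Then $c_1$ has a pole at $\varepsilon=\alpha$. By Lemma 6.1, the order of the pole of $[x^n]f_\rho$ there is a fixed positive multiple of $n$, for infinitely many $n$.

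However, $\rho(h)$ has a pole at $\varepsilon=\alpha$ for only finitely many $h$. In the encoding of Section 3, an edge with $X_e=1$ covers an edge of length $1$ with the same property. Hence $m_h\le h\,m_1\le h\sqrt{2|\lambda|}$. So the order is $O(\sqrt n)$, a contradiction.

(ii) *The poles at $0$ and $\infty$.* Since $R$ depends on $v$, it has a pole at one of these points. Let $v^{-k}S(q)$ be its leading term at such a pole, so that $k>0$ at $0$ and $k<0$ at $\infty$. As $\varepsilon$ tends to that point, $f_\rho(\varepsilon^kx)$ tends to
$$f_0=\sum_\lambda\frac{x^{|\lambda|}}{H_\lambda^k}\prod_{h\in\mathcal H(\lambda)}S(q^h).$$
Because the pole orders are bounded, $\log f_0$ is a nonzero polynomial.

If $\operatorname{val}S>0$, the valuations of the coefficients of $f_0$ grow faster than linearly by (2.1). This contradicts Lemma 6.1. So $S(0)\ne0$, and we normalize to $S(0)=1$. Setting $q=0$, we find that $\sum_\lambda x^{|\lambda|}H_\lambda^{-k}$ is the exponential of a nonconstant polynomial.

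For $k<0$ this series diverges. For $k\ge3$, use $\sum_{\lambda\vdash n}H_\lambda^{-2}=1/n!$. It gives $H_\lambda\ge\sqrt{n!}$, and then $\sum_{\lambda\vdash n}H_\lambda^{-k}\le n!^{-k/2}$. So the series is entire of order less than $1$. Both cases are impossible. Therefore
$$R=v^{-2}(S+vS_1+v^2S_2)\qquad\text{or}\qquad R=v^{-1}(S+vS_1),$$
with $S,S_1,S_2\in\Lambda_0$ and $S(0)=1$.

Bounded pole orders also imply that each $\varepsilon$-coefficient of $\log f_\rho(\varepsilon^kx)$ is a polynomial in $x$. At $\varepsilon=q=0$ this logarithm is $\log E_k$. Hence *every coefficient of $f_\rho(\varepsilon^kx)/E_k(x)$, expanded in $\varepsilon$ and $q$, is a polynomial in $x$.* We apply Lemma 6.2 to these coefficients. Below, $\sigma$ and $\sigma'$ denote nonzero constants.

(iii) *The case $k=2$.* If $S=1+\sigma q^b+\cdots$, the coefficient of $\varepsilon^0q^b$ is $\sigma\langle m_1\rangle_2$. So $S=1$.

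If $S_1=\sigma q^b+\cdots$, the coefficient of $\varepsilon q^b$ is $\sigma\langle\Sigma\rangle_2$ when $b=0$, and $\sigma\langle m_1\rangle_2$ when $b>0$. So $S_1=0$.

If $S_2=c'+\sigma q^b+\cdots$ with $b>0$, the coefficient of $\varepsilon^2q^b$ is $\sigma\langle m_1\rangle_2$. So $S_2$ is constant.

(iv) *The case $k=1$.* Suppose that $S_1=\sigma q^b+\cdots$. If $b=0$, the coefficient of $\varepsilon q^0$ is $\sigma\langle\Sigma\rangle_1$. If $b>0$, the coefficient of $\varepsilon^2q^{2b}$ is $\sigma^2\bigl\langle\binom{m_1}2\bigr\rangle_1$. So $S_1=0$.

Finally suppose that $S=1+\sigma q^b+\cdots$ and $S\ne A(q^b)$. Define $t\in\Lambda_+$ by $A(t)=S$, and put $\delta_h=S(q^h)-A(t^h)$, so that $\delta_1=0$.

- If $\sigma\ne2$, then $\delta_2=\sigma(1-\sigma/2)q^{2b}+\cdots$, and $\operatorname{val}\delta_h\ge hb$ for all $h$.
- If $\sigma=2$, write $S=A(q^b)+\sigma'q^e+\cdots$ with $e>b$. Then $t=q^b+\frac12\sigma'q^e+\cdots$, and $\operatorname{val}\delta_h=(h-1)b+e$ for $h\ge2$.

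In both cases the minimum of $\operatorname{val}\delta_h$ is attained only at $h=2$. By (1.2), the lowest $q$-coefficient of
$$\frac{f_0-e^{A(t)x+x^2/2}}{E_1(x)}$$
is then a nonzero multiple of $\langle m_2\rangle_1$. But all $q$-coefficients of this series are polynomials, which contradicts Lemma 6.2. So $S=1$ or $S=A(q^b)$. $\square$
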